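\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LP}[1]{\ensuremath{(\mathrm P_{#1})}}
\newcommand{\DL}[1]{\ensuremath{(\mathrm D_{#1})}}
\DeclareMathOperator{\pub}{pub}

\title{A Short Proof of the Black-Box Reduction for\\
Covering Mechanisms with Correlated Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minooei and Swamy reduced payment minimization in covering problems with correlated
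players to algorithmic cost minimization. Their reduction takes an LP-relative
approximation algorithm if types are single-dimensional, or an exact algorithm if types
are multidimensional and additive. It produces a mechanism that is truthful in expectation
whenever the other players' reports come from the support of the distribution. We give a
short proof of both cases from a single linear program, in which the incentive constraints
are imposed on upper bounds for the allocation probabilities. The proof needs no negative
costs, no relaxation of the covering problem, and no convex-decomposition step. It also
gives more: the approximation algorithm can be arbitrary, and truthfulness in expectation
holds against all reports.
\end{abstract}

\section{Introduction}
A buyer must assemble a feasible solution to a covering problem, such as a vertex cover or
a Steiner forest, from objects owned by $n$ players. The players' costs are private, and
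are drawn from a joint distribution that is listed explicitly and may be correlated. The
{\em payment-minimization} (PayM) problem asks for an incentive-compatible (IC),
individually rational (IR) mechanism that pays as little as possible in expectation. Its
algorithmic counterpart, {\em cost minimization} (CM), asks for a cheapest feasible
solution when the costs are known.

The main result of Minooei and Swamy~\cite{MS} is a polynomial-time black-box reduction
from PayM to CM. For single-dimensional problems, it turns an LP-relative
$\rho$-approximation algorithm into a $\rho$-approximate mechanism
\cite[Theorem~4.2]{MS}. For additive types of any dimension, it turns an exact algorithm
into an optimal mechanism \cite[Corollary~3.3]{MS}. Their mechanisms are
{\em support-based} IC in expectation: truth-telling is optimal for a player provided that
the others' reports occur together in the support.

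\paragraph{Our contributions.}
We give a simpler proof of this reduction, and obtain it in a stronger form. Let $O^*$ be
the optimum over randomized support-based mechanisms. We construct polynomial-time
mechanisms that are {\em dominant-strategy} IC (DSIC) in expectation and IR, with objective
value
\begin{enumerate}
\item[(a)] at most $\rho O^*$ for single-dimensional problems, given {\em any}
$\rho$-approximation algorithm for CM (Theorem~\ref{single}); and
\item[(b)] equal to $O^*$ for additive types of any dimension, given an exact algorithm for
CM (Corollary~\ref{multi}).
\end{enumerate}
An LP-relative algorithm is in particular an approximation algorithm, and DSIC implies
support-based IC, so (a) and (b) contain the two results above. In~\cite{MS}, DSIC in
expectation was reached only for single-dimensional problems, in time exponential in $n$,
and the authors asked whether requiring DSIC raises the optimum. For randomized mechanisms
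it does not (Corollary~\ref{nogap}). Apart from elementary linear programming, the only
outside result we use is the ellipsoid method.

\paragraph{Our techniques.}
The proof in~\cite{MS} first uses an auxiliary LP to find, for each player, a cost so high
that an optimal mechanism may ignore him. It then writes an LP for the mechanism, and
separating over the dual of this LP is a CM problem with negative costs. Approximation
algorithms do not apply to such costs. So the authors pass to another mechanism LP, over
the extreme points of a relaxation of CM, and round its solution profile by profile with
the ellipsoid-based convex decomposition of Lavi and Swamy~\cite{LS}. Two observations let
us drop these steps.

First, a buyer in a covering problem can always buy more. We therefore impose IC and IR on
a vector $y$ that only has to {\em dominate} the allocation probabilities, and make up the
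difference by buying extra objects at random. The costs in the dual separation problem are
now the multipliers of inequality constraints, so they are nonnegative and the
approximation algorithm applies directly. The solution we find may have entries of $y$ as
large as $\rho$. If $\rho=1$ this is harmless, and in one dimension we cut them off at $1$.

Second, we describe the mechanism by menus that always contain the option of selling
nothing. This makes the high cost estimates unnecessary. When the reports of the others
fall outside the support, a player is offered a generous price for everything he owns. This
offer costs nothing in expectation, keeps the outcome feasible, and yields DSIC.

\paragraph{Other related work.}
The LP over the set of profiles $\G$ below, and the idea of giving an unlisted type its
favorite listed outcome, are due to Dobzinski, Fu, and Kleinberg~\cite{DFK}, who treat
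revenue maximization. Solving an LP through approximate separation of its dual is a
standard method~\cite{CV,JMS,Jansen}, and it is applied to packing problems in
\cite[Appendix~C.2]{MS}. Asking only that a convex combination be dominated by a given
vector goes back to Carr and Vempala~\cite{CV}; our step is to place this constraint inside
the mechanism LP. From~\cite{MS} we keep the scaling in Lemma~\ref{scale}, and the
truncation at $1$ followed by Myerson's payments~\cite{Myerson} in Lemma~\ref{truncate}.
Adding objects to a solution is also used there, inside the separation routines.

Cai, Daskalakis, and Weinberg~\cite{CDW} use general approximation algorithms within the
ellipsoid method to design Bayesian-IC mechanisms. Ellipsoid-free versions of the
Lavi--Swamy decomposition are known~\cite{KFB,EMR}, but they lose a factor $1+\epsilon$.
Loiseau, Mauras, and Xu~\cite{LMX} recently studied the procurement of one item with
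interdependent costs, under a worst-case cost objective. We know of no earlier
simplification of the reduction in~\cite{MS}.

\section{Preliminaries}

\paragraph{Covering mechanism-design problems.}
The model is that of~\cite{MS}. Player $i$ owns a set $\T_i$ of objects, and $\T$ is the
disjoint union of these sets. For $x\in\R^{\T}$, let $x_i$ be its block in $\R^{\T_i}$. We
write $\one$ for an all-ones vector, and compare vectors coordinatewise. An
{\em allocation} is a vector $\w\in\{0,1\}^{\T}$. It costs player $i$ the amount
$c_i\cdot\w_i$, where $c_i\in\R_+^{\T_i}$ is his private {\em type}. It also has a public
cost $\pub(\w)\in[0,\infty]$, and $\Om=\{\w:\pub(\w)<\infty\}$ is the set of feasible
allocations. Adding objects never increases $\pub$. The problem is {\em monopoly-free}:
each player is unused in some feasible allocation. Hence $\one\in\Om$, and for every $i$
the allocation $\w^{-i}$ that takes all objects outside $\T_i$ is feasible. The problem is
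{\em single-dimensional} if $|\T_i|=1$ for all $i$.

\paragraph{The Bayesian setting.}
The input lists the finite support $\D$ of the type distribution, and the probability
$\pi_c$ of each $c\in\D$; we put $\pi_c=0$ for $c\notin\D$. Let $\D_i$ and $\D_{-i}$ be the
projections of $\D$ onto player $i$ and onto the other players. For any profile $c$, let
$I(c)=\{i:c_{-i}\in\D_{-i}\}$. Define
\[
\G=\bigcup_i(\D_i\times\D_{-i}),\qquad B=\max\{t\cdot\one:\ t\in\textstyle\bigcup_i\D_i\}.
\]
Then $\D\subseteq\G\subseteq\prod_i\D_i$ and $|\G|\le n|\D|^2$.

\paragraph{Solution concepts.}
A mechanism maps each reported profile to a random feasible allocation and random
payments. A player's utility is his payment minus his true cost. The mechanism is
{\em DSIC in expectation} if, for every $i$, every true type of $i$, and all reports
$c_{-i}$, reporting the truth maximizes $i$'s expected utility. It is {\em IR} if a truthful
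player's utility is nonnegative with probability $1$, whatever the others report. It is
{\em support-based (IC, IR) in expectation} if, whenever $c_{-i}\in\D_{-i}$, reporting the
truth maximizes $i$'s expected utility and makes it nonnegative.

\paragraph{Optimization problems.}
For a given $\kappa\ge0$, the {\em disutility} of an outcome is the total payment plus
$\kappa\pub(\w)$. Let $O^*$ be the infimum of the expected disutility over mechanisms that
are support-based (IC, IR) in expectation. A {\em $\rho$-approximation algorithm} $\A$ for
CM takes a nonnegative vector $w\in\mathbb Q^{\T}$ and, in polynomial time, returns
$\w\in\Om$ for which $w\cdot\w+\pub(\w)$ is at most $\rho$ times the minimum.

All data are rational, including $\rho=a/b\ge1$, where $a,b$ are positive integers.
Mechanisms may toss coins of rational bias. The function $\pub$ is computable on $\Om$ in
polynomial time, so we know an integer $U\ge\max_{\w\in\Om}\pub(\w)$ of polynomial length.

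\begin{lemma}\label{scale}
Given rational $w\ge0$ and $\sigma\ge0$, one call to $\A$ finds an $\w\in\Om$ that
minimizes $w\cdot\w+\sigma\pub(\w)$ to within a factor $\rho$.
\end{lemma}

\begin{proof}
If $\sigma>0$, call $\A$ on $w/\sigma$. If $\sigma=0$, call it on $Mw$, where $M=aNU+1$ and
$N$ is a common denominator of $w$. For every $\w'\in\Om$, the output satisfies
$w\cdot\w-\rho\,w\cdot\w'\le\rho U/M<1/(bN)$. The left side is an integer multiple of
$1/(bN)$, so it is at most $0$.
\end{proof}

We use the ellipsoid method in the following form \cite[Theorem~6.4.1]{GLS}.

\begin{fact}\label{ellipsoid}
Let $Q\subseteq\R^d$ be defined by linear inequalities of encoding length at most
$\varphi$ each. Suppose that an oracle, given a rational point, either confirms that it
lies in $Q$ or returns one of these inequalities that it violates. There is an algorithm
that, given $d$, $\varphi$ and the oracle, finds a point of $Q$ or correctly declares $Q$
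empty, in time polynomial in $d$ and $\varphi$.
\end{fact}

\section{An LP for the payment-minimization problem}\label{sec:lp}
For each $c\in\G$, the LP has a distribution $\lambda_c$ on $\Om$, a vector
$y_c\in\R^{\T}$ with blocks $y_{c,i}$, and an expected payment $p_{c,i}$ for each
$i\in I(c)$. It depends on a cap $r\ge1$, which will be $1$ or $\rho$.
\begin{alignat}{2}
\min\quad \sum_{c\in\D}\pi_c\Bigl(\sum_i p_{c,i}&+\kappa\sum_{\w\in\Om}\lambda_{c,\w}\pub(\w)\Bigr)
  &&\tag{$\mathrm P_r$}\\
\text{s.t.}\qquad\qquad \sum_{\w\in\Om}\lambda_{c,\w}&=1 &\quad&\forall c\in\G \label{dist}\\
\sum_{\w\in\Om}\lambda_{c,\w}\,\w&\le y_c &&\forall c\in\G \label{dom}\\
y_c&\le r\one &&\forall c\in\G \label{cap}\\
p_{c,i}-c_i\cdot y_{c,i}&\ge p_{c',i}-c_i\cdot y_{c',i}
  &&\forall c\in\G,\ i\in I(c),\ c'\in\D_i\times\{c_{-i}\} \label{ic}\\
p_{c,i}-c_i\cdot y_{c,i}&\ge0 &&\forall c\in\G,\ i\in I(c) \label{ir}\\
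\lambda,y,p&\ge0. &&\notag
\end{alignat}
Let $\OPT$ be the optimal value of \LP1. Any mechanism that is support-based (IC, IR) in
expectation gives a feasible solution to \LP1: let $\lambda_c$ be the distribution of its
allocation at $c$, let $y_c$ be the mean of $\lambda_c$, and let $p$ record its expected
payments. The value of this solution is the expected disutility, so
\begin{equation}\label{lower}
\OPT\le O^*.
\end{equation}

To write the dual, abbreviate \eqref{ic} and \eqref{ir} as $Ey+Fp\ge0$, and the payment
term of the objective as $g\cdot p$. Let $\gamma$, $w$, $\beta$, $\alpha$ be the multipliers
of \eqref{dist}, \eqref{dom}, \eqref{cap}, and $Ey+Fp\ge0$, respectively.
\begin{align}
\max\quad &\sum_{c\in\G}\gamma_c-r\,\one\cdot\beta \tag{$\mathrm D_r$}\\
\text{s.t.}\quad &\gamma_c\le w_c\cdot\w+\kappa\pi_c\pub(\w)
  \qquad\forall c\in\G,\ \w\in\Om \label{hard}\\
&w+E^{\top}\alpha\le\beta,\qquad F^{\top}\alpha\le g,\qquad w,\alpha,\beta\ge0. \label{easy}
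\end{align}
There are polynomially many variables and polynomially many constraints \eqref{easy}. The
point of making \eqref{dom} an inequality is that the costs $w_c$ in \eqref{hard} are
nonnegative.

\begin{theorem}\label{solve}
Given a $\rho$-approximation algorithm for CM, we can compute in polynomial time a feasible
solution to \LP\rho\ of value at most $\rho\cdot\OPT$.
\end{theorem}

\begin{proof}
For $S\subseteq\Om$ with $\one\in S$, let $v(S)$ be the optimal value of \LP\rho\ when only
allocations in $S$ may be used. This LP is feasible: take $\lambda_{c,\one}=1$, $y_c=\one$
and $p_{c,i}=B$. So $0\le v(S)\le V:=nB+\kappa\pub(\one)$. It suffices to find $S$ of
polynomial size with $v(S)\le\rho\cdot\OPT$, since the restricted LP can then be solved
directly.

We first give a polynomial-time test that, for a rational $t$, either certifies that
$t\le\rho\cdot\OPT$ or finds $S$ with $v(S)<t$. Apply Fact~\ref{ellipsoid} to the system
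consisting of \eqref{hard}, \eqref{easy}, and
\begin{equation}\label{target}
\textstyle\sum_c\gamma_c-\rho\,\one\cdot\beta\ge t.
\end{equation}
Answer a query $(\gamma,w,\alpha,\beta)$ as follows. Check \eqref{easy} and \eqref{target}.
If they hold, then $w\ge0$; for each $c$, use Lemma~\ref{scale} to minimize the right side
of \eqref{hard} approximately, and check \eqref{hard} for the allocation found. If some
check fails, return the violated inequality. Otherwise the point {\em passes}, and we stop.

If a point passes, then $\gamma_c\le\rho\,(w_c\cdot\w+\kappa\pi_c\pub(\w))$ for all $c$ and
$\w$. So $(\gamma/\rho,w,\alpha,\beta)$ is feasible for \DL1, and by \eqref{target} its
value there is at least $t/\rho$. Weak duality gives $t\le\rho\cdot\OPT$. The same holds if
the algorithm outputs a solution of the system, since such a point would pass.

Otherwise the algorithm declares the system infeasible. Our answers were also correct for
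the subsystem formed by the returned inequalities, so this subsystem is infeasible too.
Let $S$ consist of $\one$ and the allocations that occur in it. Then the dual of the LP
restricted to $S$ has no solution of value at least $t$, and strong duality gives $v(S)<t$.

Now bisect. Start from $\ell=0$, $h=V+1$, $S=\{\one\}$, and maintain
$\ell\le\rho\cdot\OPT$ and $v(S)<h$ by testing $t=(\ell+h)/2$. Our LPs have polynomially
many rows, and their entries have polynomial length. So Cramer's rule gives a bound
$\Delta$, of polynomial length, on the denominators of $\OPT$ and of every $v(S)$. After
polynomially many tests, $v(S)-\rho\cdot\OPT<h-\ell<1/(b\Delta^2)$. The left side has
denominator at most $b\Delta^2$, so it is at most $0$.
\end{proof}

Next we turn a solution with cap $1$ into a mechanism defined on all profiles.

\begin{theorem}\label{extend}
Every feasible solution $(\lambda,y,p)$ to \LP1\ yields a mechanism that is DSIC in
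expectation and IR, and whose expected disutility is at most the value of the solution. Its
running time is polynomial in the sizes of the input, the reports, and the list of nonzero
entries of the solution.
\end{theorem}

\begin{proof}
Let $c$ be the reported profile. An {\em option} for player $i$ is a pair $(x_i,q_i)$,
where $x_i\in[0,1]^{\T_i}$ gives the probability of selling each object and $q_i$ is an
expected payment. His {\em menu} consists of $(0,0)$ together with
\begin{itemize}
\item the options $(y_{c',i},p_{c',i})$ for $c'\in\D_i\times\{c_{-i}\}$, if $i\in I(c)$;
\item the option $(\one,\theta_i)$, where
$\theta_i=\max\bigl(\{B\}\cup\{c_j\cdot\one:j\ne i\}\bigr)$, if $i\notin I(c)$.
\end{itemize}
The menu depends only on $c_{-i}$. Give $i$ an option $(x_i,q_i)$ that maximizes
$q_i-c_i\cdot x_i$. If $c\in\G$ and $i\in I(c)$, then $(y_{c,i},p_{c,i})$ is a maximizer by
\eqref{ic} and \eqref{ir}, and we choose it. If $i\notin I(c)$, we choose $(\one,\theta_i)$
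whenever $c_i\cdot\one\le\theta_i$. Other ties are broken in a fixed order. Let
$x=(x_1,\dots,x_n)$.

We claim that some distribution $\mu$ on $\Om$ has mean $z\le x$.
\begin{itemize}
\item Suppose $c\in\G$. Then $x_i=y_{c,i}$ for $i\in I(c)$. For $i\notin I(c)$ we have
$c_i\cdot\one\le B\le\theta_i$, so $x_i=\one$. By \eqref{dom}, $\mu=\lambda_c$ works.
\item Suppose $c\notin\G$ and $i\in I(c)$ for some $i$. Then $c_i\notin\D_i$, so no
$j\ne i$ lies in $I(c)$. Every $j\ne i$ has $c_j\in\D_j$, so $c_j\cdot\one\le B\le\theta_j$
and $x_j=\one$. Let $\mu$ be concentrated on $\w^{-i}$.
\item Suppose $I(c)=\emptyset$, and let $i$ maximize $c_i\cdot\one$. Every $j\ne i$ has
$c_j\cdot\one\le c_i\cdot\one\le\theta_j$, so $x_j=\one$. Again let $\mu$ be concentrated on
$\w^{-i}$.
\end{itemize}

Draw an allocation from $\mu$, and add each missing object $v$ with probability
$(x_v-z_v)/(1-z_v)$; an object with $z_v=1$ is never missing. The resulting allocation $\w$
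is feasible and has mean exactly $x$, and the additions do not increase $\pub$. Output
$\w$, and pay player $i$
\[
c_i\cdot\w_i+(q_i-c_i\cdot x_i),
\]
which has expectation $q_i$.

A player of true type $t$ thus has expected utility $q_i-t\cdot x_i$. His report only
selects an option from a menu that it does not affect, and the true report selects a best
one. So the mechanism is DSIC in expectation. A truthful player's realized utility is
$q_i-c_i\cdot x_i$, which is nonnegative because $(0,0)$ is on the menu. So the mechanism is
IR. Finally, if $c\in\D$, then $I(c)$ contains every player. The expected payments are then
the $p_{c,i}$, and the expected public cost is at most $\sum_\w\lambda_{c,\w}\pub(\w)$.
\end{proof}

Theorem~\ref{solve} with $\rho=1$, Theorem~\ref{extend}, and \eqref{lower} give the first
half of the reduction.

\begin{corollary}\label{multi}
For additive types of any dimension, an exact algorithm for CM yields a polynomial-time
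mechanism that is DSIC in expectation and IR, with expected disutility $O^*$.
\end{corollary}

\section{Single-dimensional problems}
When $\rho>1$, it remains to lower the cap from $\rho$ to $1$. In one dimension this is
free.

\begin{lemma}\label{truncate}
For a single-dimensional problem, a feasible solution $(\lambda,y,p)$ to \LP\rho\ can be
converted in polynomial time into a feasible solution to \LP1\ of no larger value.
\end{lemma}

\begin{proof}
Keep $\lambda$, and let $\bar y=\min(y,1)$ coordinatewise. The left side of \eqref{dom} is
at most $\one$, so \eqref{dist}--\eqref{cap} hold with $r=1$. We define new payments
$\bar p$ separately for each $i$ and each $c_{-i}\in\D_{-i}$.

Let $t_1<\dots<t_k$ be the types in $\D_i$. Write $y_j,\bar y_j,p_j$ for player $i$'s
entries at $(t_j,c_{-i})$, and set these to $0$ for $j=k+1$. Adding the two constraints
\eqref{ic} between $t_j$ and $t_{j+1}$ shows that $y_j\ge y_{j+1}$ for $j<k$, and this also
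holds for $j=k$. Hence $\delta_j:=\bar y_j-\bar y_{j+1}$ satisfies
$0\le\delta_j\le y_j-y_{j+1}$. By \eqref{ic}, or by \eqref{ir} when $j=k$,
\[
p_j-p_{j+1}\ \ge\ t_j(y_j-y_{j+1})\ \ge\ t_j\delta_j .
\]
So the payments $\bar p_j:=\sum_{l\ge j}t_l\delta_l$ satisfy $0\le\bar p_j\le p_j$, and the
objective does not increase. Type $t_j$ reporting $t_m$ now obtains
\[
\bar p_m-t_j\bar y_m=\sum_{l\ge m}(t_l-t_j)\,\delta_l .
\]
The terms are nonpositive for $l<j$ and nonnegative for $l\ge j$. The sum is therefore
largest at $m=j$, where it is nonnegative. This proves \eqref{ic} and \eqref{ir}.
\end{proof}

\begin{theorem}\label{single}
For a single-dimensional problem, any $\rho$-approximation algorithm for CM yields a
polynomial-time mechanism that is DSIC in expectation and IR, with expected disutility at
most $\rho O^*$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{solve}, Lemma~\ref{truncate}, and Theorem~\ref{extend} in turn. The
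expected disutility is at most $\rho\cdot\OPT$, which is at most $\rho O^*$ by
\eqref{lower}.
\end{proof}

The single-dimensional guarantees in \cite[Table~1]{MS}, such as $2$ for vertex cover and
Steiner forest, therefore hold with DSIC in expectation for any number of players.
Integrality gaps also cease to matter. For example, for vertex cover in planar graphs, the
weighted form of Baker's scheme~\cite{Baker} gives a $(1+\epsilon)$-approximate mechanism,
although the standard LP already has gap $3/2$ on $K_4$.

\section{Extensions and limitations}
Applying Theorem~\ref{extend} to an optimal solution of \LP1, without regard to running
time, and using \eqref{lower}, gives the following.

\begin{corollary}\label{nogap}
For additive types of any dimension, $O^*=\OPT$, and this value is attained by a mechanism
that is DSIC in expectation and IR.
\end{corollary}

Thus, for randomized mechanisms, support-based IC and DSIC have the same optimum, and the
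polynomially many profiles in $\G$ determine it. We make no claim about deterministic
mechanisms.

Lemma~\ref{truncate} is the only step that uses single-dimensionality, and truncation does
fail in dimension two. Take types $s=(1,0)$ and $t=(0,1)$, with $y(s)=(1,2)$, $y(t)=(0,1)$,
and payments $2$ and $1$ respectively. These satisfy \eqref{ic} and \eqref{ir}. After
truncation, $(s-t)\cdot(\bar y(s)-\bar y(t))=1$, whereas adding the two constraints
\eqref{ic} forces this quantity to be at most $0$ for any payments. So, as in~\cite{MS},
the general multidimensional reduction needs an exact algorithm. The approximation for
multidimensional facility location in \cite[Theorem~5.3]{MS} rests on a separate,
problem-specific rounding, and we do not reprove it.

\end{document}
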